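\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathbf A}
\newcommand{\HH}{\mathbf H}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\p}{\mathfrak p}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Kiss}{Kiss}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Kissing numbers of congruence hyperbolic manifolds}
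\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The kissing number of a closed hyperbolic $n$-manifold is the number of its shortest closed geodesics. Schmutz Schaller showed that for $n=2$ it can be as large as $\vol^{4/3-\eps}$. For $n\ge4$ the best known exponent has been $1+\frac1{3n(n+1)}$. We raise this to $1+\frac{2(n-1)}{n(n+1)}$, using a mass formula to reduce a count of singular conjugacy classes in $\Spin(n,1)$ to a count on $\SL(2)$.

We also prove the matching upper bound for principal congruence covers. This determines the largest growth exponent of the kissing number for these covers, in every commensurability class of closed arithmetic manifolds of simplest type with $n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in systolic geometry is how many shortest closed geodesics a hyperbolic manifold of given volume can have. The standard source of examples with many such geodesics is the family of principal congruence covers of an arithmetic manifold. In dimension $n\ge4$, however, the known upper and lower bounds for these covers are far apart. Here we find the correct exponent. In particular, we improve the lower bound for the general question in every dimension $n\ge4$.

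\subsection{Background}
Let $M$ be a closed hyperbolic $n$-manifold. Write $\sys(M)$ for the least length of a closed geodesic on $M$. The closed geodesics of this length are the \emph{systoles} of $M$. Their number, ignoring orientation, is the \emph{kissing number} $\Kiss(M)$. The following upper bound extends work of Parlier \cite{Pa} on surfaces.

\begin{thm}[Fortier Bourque--Petri \cite{FBP}]\label{thm:FBP}
With constants depending only on $n$,
\[
\Kiss(M)\ll \vol(M)\,\frac{e^{(n-1)\sys(M)/2}}{\sys(M)}
\qquad\text{and}\qquad
\Kiss(M)\ll\frac{\vol(M)^2}{\log(1+\vol(M))}.
\]
\end{thm}

In the other direction, Schmutz Schaller \cite{Sch} found closed surfaces with $\Kiss(M)\ge\vol(M)^{4/3-\eps}$. D\'oria and Murillo \cite{DM} obtained the exponent $31/27$ for cusped $3$-manifolds. To our knowledge, the best result in dimension $n\ge4$ is the following. See \cite{Mu2} for a recent survey.

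\begin{thm}[D\'oria--Freire--Murillo \cite{DFM}]\label{thm:DFM}
Let $n\ge4$ and $\eps>0$. There are closed hyperbolic $n$-manifolds $M$ of arbitrarily large volume with
\[
\Kiss(M)\ge\vol(M)^{1+\frac1{3n(n+1)}-\eps}.
\]
For $n=3$ the same holds with exponent $4/3-\eps$.
\end{thm}

These examples are congruence covers of arithmetic manifolds, and ours will be too. Let $F\ne\Q$ be a totally real number field with ring of integers $\OO$. Let $q$ be a diagonal quadratic form over $\OO$ which has signature $(n,1)$ at one real place and is positive definite at the others. Let $\Gamma$ be the group of integral points of $\Spin(q)$, and let $\Gamma(I)$ be its principal congruence subgroup of level $I\subset\OO$ (see Section \ref{sec:notation}). When the norm $\Nm I$ exceeds $2^{[F:\Q]}$, the quotient
\[
M_I=\Gamma(I)\bs\HH^n
\]
is a closed manifold, of volume $\asymp(\Nm I)^{n(n+1)/2}$. For $n\ge4$, every closed arithmetic hyperbolic $n$-manifold of simplest type is commensurable with one of these.

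The systole length of $M_I$ is about $4\log\Nm I$; see Murillo \cite{Mu1} and its appendix. Hence Theorem \ref{thm:FBP} bounds $\Kiss(M_I)$ by a power of the volume with exponent $1+\frac{4(n-1)}{n(n+1)}$. This exceeds $1$ by about $4/n$, whereas the exponent in Theorem \ref{thm:DFM} exceeds $1$ by about $1/(3n^2)$.

\subsection{Main results}
Put
\[
\alpha_n=1+\frac{2(n-1)}{n(n+1)}.
\]

\begin{thm}\label{thm:main}
Let $n\ge4$, fix $F$ and $q$ as above, and let $\eps>0$.

(a) For every large $T$ there are $\gg T^{1-\eps}$ ideals $I$ with $\Nm I\asymp T$ such that
\[
\Kiss(M_I)\gg\frac{\vol(M_I)^{\alpha_n}}{(\log\vol(M_I))^2}.
\]

(b) For every ideal $I$ with $\Nm I>2^{[F:\Q]}$ we have $\Kiss(M_I)\ll\vol(M_I)^{\alpha_n+\eps}$.

In particular,
\[
\limsup_{\Nm I\to\infty}\frac{\log\Kiss(M_I)}{\log\vol(M_I)}=\alpha_n.
\]
\end{thm}

The two parts follow from Theorems \ref{thm:lower} and \ref{thm:upper}. Applying (a) to the form $-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2$ over $\Q(\sqrt2)$ gives examples at every scale of volume.

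\begin{cor}
For each $n\ge4$ there is a constant $\kappa_n>0$ with the following property. For every large $v$, some closed hyperbolic $n$-manifold of volume at most $v$ has at least $\kappa_n v^{\alpha_n}(\log v)^{-2}$ systoles.
\end{cor}

The excess of the exponent over $1$ is $6(n-1)$ times that in Theorem \ref{thm:DFM}. The first few values are as follows.
\[
\begin{array}{c|ccc}
n&4&5&6\\ \hline
\text{Theorem \ref{thm:DFM}}&61/60&91/90&127/126\\
\alpha_n&13/10&19/15&26/21
\end{array}
\]
Note also that $\alpha_2=\alpha_3=4/3$, so the formula continues the exponents of \cite{Sch} and \cite{DFM} in dimensions $2$ and $3$.

\subsection{Outline of method}
We work in the Clifford algebra of $q$. Suppose $u,v$ are integral vectors whose Gram matrix $Q=\left(\begin{smallmatrix}A&B\\B&C\end{smallmatrix}\right)$ satisfies
\begin{equation}\label{eq:quadric}
s^2-B^2+AC=1
\end{equation}
for some $s\in\OO$. Then $\delta=s+u\wedge v$ lies in $\Gamma$, and $-\delta^2$ lies in $\Gamma(I)$ for $I=2s\OO$. If $s$ is large and its other conjugates are close to $1$, then $-\delta^2$ represents a systole of $M_I$. This systole has trivial holonomy.

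Now \eqref{eq:quadric} is the equation of $\SL_2$. It has $\gg T^2$ suitable solutions of size $T$, so some $s\asymp T$ occurs with $\gg T$ matrices $Q$. For each $Q$, the weighted number of $\Gamma$-orbits of pairs $(u,v)$ factors into local densities and has size about $T^{n-2}$. A systole is obtained from only $O(\log T)$ orbits of pairs under $\Gamma(I)$. Thus $M_I$ has about $\vol(M_I)\,T^{n-1}$ systoles, which gives (a).

For (b), we show that an element of $\Gamma(I)$ which moves exactly $k$ mutually orthogonal planes has translation length at least $2k\log\Nm I$. So a systole has $k\le2$. The systoles with $k=1$ are counted by the same mass formula. Those with $k=2$ lie over finitely many totally geodesic $3$-dimensional suborbifolds of $\Gamma\bs\HH^n$, and a divisor bound shows that their contribution is of smaller order.

\subsection{Further remarks}
Several ingredients are due to others. Lemma \ref{lem:trace} is Murillo's version \cite{Mu1} of the trace congruence of Buser and Sarnak \cite{BS}. Choosing the level to fit a trace, so that explicit elements become systoles, is the method of \cite{Sch}, \cite{DM} and \cite{DFM}; Proposition \ref{prop:systoles} is a variant of it. Proposition \ref{prop:mass} is Siegel's mass formula, derived from Tamagawa numbers as in \cite{We} and \cite{BR}. Lemma \ref{lem:gram} uses the method of counting by mixing, as in \cite{EM}. What is new is the count of systoles over all rational planes, together with the matching upper bound.

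We do not determine the growth of the kissing number among all closed hyperbolic $n$-manifolds. For $n\ge4$ the optimal exponent there lies between $\alpha_n$ and $2$. Part (b) shows that any improvement must use something other than the covers $M_I$ for a fixed form $q$.

\section{Notation}\label{sec:notation}

Throughout, $n\ge4$ and $F\subset\R$ is a totally real field of degree $d\ge2$ and discriminant $D_F$. We write $a^\sigma$ for the image of $a\in F$ under a real embedding $\sigma$, and $\sigma=1$ denotes the given embedding. Inequalities written without $\sigma$ refer to the given embedding. The norm of an element or an ideal is denoted by $\Nm$.

Let $(V,q)$ be a quadratic space over $F$ with orthogonal basis $e_0,\dots,e_n$. Its bilinear form is normalized by $\langle u,u\rangle=q(u)$. We assume that $c_i=q(e_i)\in\OO$, that $c_1,\dots,c_n$ are totally positive, that $c_0<0$, and that $c_0^\sigma>0$ for $\sigma\ne1$. Put $L=\bigoplus\OO e_i$. We take $\HH^n$ to be one sheet of $\{q=-1\}$ in $V_\R=V\otimes_F\R$. Implied constants may depend on $F$, $q$ and $\eps$, but never on $I$ or $T$.

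Let $C(V)$ be the Clifford algebra, with $u^2=q(u)$. Let $C^+(V)$ be its even part, and let $*$ be the anti-involution fixing $V$. For $S\subset\{0,\dots,n\}$, let $e_S$ be the product of the $e_i$, $i\in S$, in increasing order, and put $c_S=e_Se_S^*=\prod_{i\in S}c_i$. We identify $C(V)$ with $\bigwedge V$ as a vector space. For $\gamma\in C(V)$, write $\gamma=\sum\gamma(S)e_S$, and let $\gamma_j$ be the part of $\gamma$ of degree $j$.

Let $G=\Spin(V)$, so that
\[
G(F)=\{g\in C^+(V): gg^*=1,\ gVg^*=V\}.
\]
Let $\Lambda$ be the $\OO$-span of the $e_S$ with $|S|$ even, and set
\[
\Gamma=G(F)\cap\Lambda,\qquad \Gamma(I)=G(F)\cap(1+I\Lambda).
\]
The group $\Gamma$ preserves $L$, and it acts properly and cocompactly on $\HH^n$. We have
\begin{equation}\label{eq:index}
[\Gamma:\Gamma(I)]\asymp(\Nm I)^{n(n+1)/2}.
\end{equation}
Indeed, by strong approximation \cite[Theorem 7.12]{PR}, the index is a product of local indices. At a prime $\p\nmid2c_0\cdots c_n$, the group $G$ has smooth semisimple reduction, so the index of level $\p^j$ is $(\Nm\p)^{j\dim G}(1+O(\Nm\p^{-2}))$. At each of the finitely many other primes it is $\asymp(\Nm\p)^{j\dim G}$.

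Taking scalar parts in $\gamma\gamma^*=1$ gives
\begin{equation}\label{eq:norm}
\sum_S c_S\gamma(S)^2=1,\qquad\gamma\in G(F).
\end{equation}
For $\sigma\ne1$ every $c_S^\sigma$ is positive, so $\gamma(S)^\sigma\ll1$ and $|\gamma_0^\sigma|\le1$. For the same reason, $\gamma_0=1$ only if $\gamma=1$.

By a \emph{pair} we mean $x=(u,v)\in V^2$ with $u,v$ linearly independent. It spans a plane $\Pi(x)$ and has Gram matrix
\[
Q(x)=\begin{pmatrix}A&B\\B&C\end{pmatrix}
=\begin{pmatrix}q(u)&\langle u,v\rangle\\ \langle u,v\rangle&q(v)\end{pmatrix}.
\]
In $C(V)$ we have $u\wedge v=uv-\langle u,v\rangle$ and $(u\wedge v)^2=-\det Q(x)$. A symmetric matrix $Q\in\Sym_2(F)$ is \emph{admissible} if $\det Q<0$ and $Q^\sigma$ is positive definite for all $\sigma\ne1$. If $Q(x)$ is admissible, then $\Pi(x)_\R$ meets $\HH^n$ in a geodesic, which we call the \emph{axis} of $x$. In this case, for $s,\lambda\in F$,
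\begin{equation}\label{eq:plane}
s^2+\lambda^2\det Q(x)=1\quad\Longrightarrow\quad s+\lambda\,u\wedge v\in G(F).
\end{equation}
This holds because $s+\lambda\,u\wedge v$ commutes with $\Pi(x)^\perp$, and the odd part of $C(\Pi(x))$ is $\Pi(x)$.

For a pair $x\in L^2$, let $\cc(x)$ be the ideal generated by the coordinates of $u\wedge v$. Then $\OO u+\OO v$ has index $\Nm\cc(x)$ in $\Pi(x)\cap L$, and the quotient is annihilated by $\cc(x)$. Given an integer $m\ge1$, we say that $x$ is \emph{$m$-primitive} if $m\in\cc(x)$.

We will use two standard counting facts. First, for a nonzero ideal $\mathfrak a$ and numbers $R_\sigma>0$,
\begin{equation}\label{eq:box}
\#\{a\in\mathfrak a:|a^\sigma|\le R_\sigma\text{ for all }\sigma\}\ll1+\frac{\prod_\sigma R_\sigma}{\Nm\mathfrak a}.
\end{equation}
To see this, cut the box into boxes of volume less than $\Nm\mathfrak a$; each contains at most one element of $\mathfrak a$. The second fact is the \emph{divisor bound}. In a fixed number field, a nonzero integer with all conjugates at most $X$ in absolute value has $O(X^\eps)$ integral divisors with all conjugates at most $X$ in absolute value.

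\section{Short geodesics}\label{sec:short}

From now on $I$ is an ideal with $\Nm I>2^d$.

\subsection{Lower bounds for the length}

\begin{lem}\label{lem:trace}
If $\gamma\in\Gamma(I)$, then $2(\gamma_0-1)\in I^2$. Moreover $\Gamma(I)$ acts freely on $\HH^n$.
\end{lem}

\begin{proof}
Write $\gamma=1+y$ with $y\in I\Lambda$. Then \eqref{eq:norm} reads $2y_0=-\sum c_Sy(S)^2$, which lies in $I^2$.

Suppose $\gamma$ fixes a point of $\HH^n$. Then it is conjugate over $\R$ into $\Spin(n)$, so $|\gamma_0|\le1$. Thus $|\Nm(2(\gamma_0-1))|\le4^d<\Nm(I^2)$. It follows that $\gamma_0=1$, and so $\gamma=1$.
\end{proof}

Hence $M_I$ is a closed manifold with $\vol(M_I)\asymp[\Gamma:\Gamma(I)]$. Every $\gamma\ne1$ in $\Gamma(I)$ translates along an axis by some length $\ell=\ell(\gamma)>0$, and rotates the normal space of that axis. So there is an orthogonal basis $f_0,\dots,f_n$ of $V_\R$, where $f_0$ is any given point of the axis and $q(f_i)=1$ for $i\ge1$, such that
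\begin{equation}\label{eq:normal}
\gamma=\prod_{j=1}^k(a_j+b_j\beta_j),\qquad\beta_j=f_{2j-2}f_{2j-1}.
\end{equation}
Here $|a_1|=\cosh(\ell/2)$ and $|b_1|=\sinh(\ell/2)$, while $a_j^2+b_j^2=1$ and $b_j\ne0$ for $j\ge2$. We call $k$ the \emph{rank} of $\gamma$, and also of the corresponding closed geodesic. The top degree occurring in $\gamma$ is $2k$. From \eqref{eq:normal} we get
\begin{equation}\label{eq:cosh}
|\gamma_0|\le\cosh(\ell/2),\qquad\text{with equality if }k=1.
\end{equation}

\begin{lem}\label{lem:rank}
Suppose $\gamma\in\Gamma(I)$ has rank $k\ge1$. Then $\gamma(S)\in I^k$ whenever $|S|=2k$, and
\[
\sinh(\ell(\gamma)/2)\ge(\Nm I)^k.
\]
\end{lem}

\begin{proof}
Expanding \eqref{eq:normal} gives
\[
\gamma_0=\prod_ja_j,\qquad
\gamma_2=\sum_j\Big(b_j\prod_{i\ne j}a_i\Big)\beta_j,\qquad
\gamma_{2k}=\Big(\prod_jb_j\Big)\beta_1\cdots\beta_k.
\]
Therefore $\gamma_0^{k-1}\gamma_{2k}=\gamma_2^{\wedge k}/k!$. The coordinates of the right side are Pfaffians of degree $k$ in the coordinates of $\gamma_2$, so they lie in $I^k$. Since $\gamma_0\equiv1\bmod I$ and $\gamma_{2k}$ is integral, the first claim follows.

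Now put $\rho=\gamma_{2k}\gamma_{2k}^*=-\prod b_j^2$. Then $0<|\rho|\le\sinh^2(\ell/2)$. We also have $\rho=\sum_{|S|=2k}c_S\gamma(S)^2\in I^{2k}$, and \eqref{eq:norm} gives $|\rho^\sigma|\le1$ for $\sigma\ne1$. Hence $(\Nm I)^{2k}\le|\Nm\rho|\le\sinh^2(\ell/2)$.
\end{proof}

\subsection{Construction of short elements}

\begin{lem}\label{lem:sys}
We have $\cosh(\sys(M_I)/2)\ll(\Nm I)^2$.
\end{lem}

\begin{proof}
Consider the lattice $L'=\bigoplus_{i\ne1}\OO e_i$, of rank $n\ge4$. A nondegenerate $\p$-adic quadratic space of dimension at least $4$ represents every nonzero scalar. Since there are finitely many square classes, $L'_\p$ represents every nonzero element of some power of $\p$. For $\p\nmid2c_0\cdots c_n$ it contains a unimodular hyperbolic plane, and so represents all of $\OO_\p$. An indefinite lattice of rank at least $4$ represents every nonzero number that it represents at all places \cite[104:3]{OM}. Hence there is an integer $t\ge2$, independent of $I$, such that $L'$ represents each $a\in c_1^{-1}t\OO$ with $a^\sigma>0$ for all $\sigma\ne1$.

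By Minkowski's theorem there is a nonzero $\nu\in I$ with $|\nu|\ll\Nm I$ and $t(\nu^\sigma)^2<1$ for $\sigma\ne1$. Then $t\nu^2>\Nm(t\nu^2)\ge4$. Choose $v\in L'$ with $c_1q(v)=t(2-t\nu^2)$. The pair $(e_1,v)$ has admissible Gram matrix, and
\[
(1-t\nu^2)^2+\nu^2c_1q(v)=1.
\]
By \eqref{eq:plane}, $\gamma=1-t\nu^2+\nu\,e_1\wedge v$ is an element of $\Gamma(I)$ of rank $1$. By \eqref{eq:cosh}, it satisfies $\cosh(\ell(\gamma)/2)=t\nu^2-1\ll(\Nm I)^2$.
\end{proof}

There are finitely many nonzero $w\in\OO$ with $|w|<1$ and $|w^\sigma|\le2$ for all $\sigma$. Each of them has a conjugate of absolute value greater than $1$. We may therefore fix $\eta\in(0,1)$ so small that
\begin{equation}\label{eq:eta}
0\ne w\in\OO,\quad|w^\sigma|\le(1-\eta)^{-2}\text{ for all }\sigma\ne1\quad\Longrightarrow\quad|w|\ge1.
\end{equation}

\begin{prop}\label{prop:systoles}
Let $s\in\OO$ satisfy $s>1$ and $1-\eta<s^\sigma<1$ for $\sigma\ne1$. Put $I=2s\OO$, and assume $\Nm I>2^d$. Suppose $x\in L^2$ is a pair with $\det Q(x)=1-s^2$. Then the axis of $x$ projects to a systole of $M_I$, and $\cosh(\sys(M_I)/2)=2s^2-1$.
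\end{prop}

\begin{proof}
Write $x=(u,v)$. By \eqref{eq:plane}, $\delta=s+u\wedge v$ lies in $\Gamma$, and it satisfies $\delta^2-2s\delta+1=0$. Hence
\[
\gamma=-\delta^2=1-2s\delta\in\Gamma(I).
\]
This element has rank $1$, its axis is the axis of $x$, and $\cosh(\ell(\gamma)/2)=2s^2-1$.

Let $\gamma'\ne1$ be any element of $\Gamma(I)$. By Lemma \ref{lem:trace}, $\gamma'_0=1-2s^2w$ for some nonzero $w\in\OO$. For $\sigma\ne1$, the bound $|(\gamma'_0)^\sigma|\le1$ gives $|w^\sigma|\le(s^\sigma)^{-2}\le(1-\eta)^{-2}$. So $|w|\ge1$ by \eqref{eq:eta}. Now \eqref{eq:cosh} yields $\cosh(\ell(\gamma')/2)\ge|\gamma_0'|\ge2s^2-1$.
\end{proof}

\section{Local densities}\label{sec:local}

Fix an integer $m\ge1$. Implied constants may now depend on $m$ as well; in the applications, $m$ will depend only on $F$ and $q$. Let $\Sigma_m$ be the set of primes dividing $2mc_0\cdots c_n$.

For a prime $\p$, let $\XX_\p\subset L_\p^2$ be the set of $m$-primitive pairs, defined as in the global case. This set is compact and open, and it is stable under $K_\p=G(F_\p)\cap\Lambda_\p$. Give $L_\p^2$ and $\Sym_2(\OO_\p)$ their Haar measures of volume $1$. Let $\mu_\p$ be the density of the push-forward of the measure on $\XX_\p$ under $x\mapsto Q(x)$.

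Since $q$ is nondegenerate, this map is a submersion at every linearly independent pair. Hence $\mu_\p$ is a locally constant function on $\Sym_2(\OO_\p)$. In particular it is bounded. It is positive at $Q(x)$ for each $x\in\XX_\p$.

\begin{lem}\label{lem:density}
Let $\p\notin\Sigma_m$, put $r=\Nm\p$, and let $Q\in\Sym_2(\OO_\p)$. Then $\mu_\p(Q)>0$ and $\mu_\p(Q)=1+O(r^{-1})$. If $\det Q$ is a unit, then $\mu_\p(Q)=1+O(r^{-2})$.
\end{lem}

\begin{proof}
The set $\XX_\p$ consists of the pairs which remain independent mod $\p$. At such a pair the Gram map is a submersion mod $\p$. By Hensel's lemma, $r^{2n-1}\mu_\p(Q)$ is the number of independent pairs in $L/\p L$ with Gram matrix $Q\bmod\p$.

Recall the count of nonzero vectors of norm $a$ in a nondegenerate quadratic space of dimension $j\ge3$ over a field of odd order $r$. This number is positive and equals $r^{j-1}(1+O(r^{-1}))$. If $j\ge4$ and $a\ne0$, it equals $r^{j-1}(1+O(r^{-2}))$.

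Suppose $Q\not\equiv0$. After a change of basis, $Q\equiv\diag(a,a')$ with $a\ne0$. We choose $u$ of norm $a$, and then a nonzero $v$ of norm $a'$ in the $n$-dimensional space $u^\perp$. This gives all the assertions in this case.

Suppose $Q\equiv0$. We choose a nonzero isotropic $u$, then a nonzero isotropic vector in the $(n-1)$-dimensional space $u^\perp/\langle u\rangle$, and then one of its $r$ lifts $v$. The number of choices is positive and equals $r^{2n-1}(1+O(r^{-1}))$.
\end{proof}

\begin{cor}\label{cor:product}
Let $Q\in\Sym_2(\OO)$ be nonsingular, and put $X=2+|\Nm\det Q|$. Then
\[
(\log X)^{-1}\ll\prod_{\p\notin\Sigma_m}\mu_\p(Q)\ll\log X.
\]
\end{cor}

\begin{proof}
Each $\mu_\p$ takes finitely many values. So Lemma \ref{lem:density} shows that the logarithm of the product is $O(1+\sum_{\p\mid\det Q}\Nm\p^{-1})$. There are $O(\log X)$ primes in this sum, so for large $X$ the sum is $O(\log\log\log X)$.
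\end{proof}

\section{Counting pairs}\label{sec:mass}

\subsection{A mass formula}
Let $Q\in\Sym_2(\OO)$ be admissible. The stabilizer $\Gamma_x$ of a pair $x$ with Gram matrix $Q$ fixes the axis of $x$ pointwise, so it is finite. Define
\[
r_m(Q)=\sum_x|\Gamma_x|^{-1},
\]
where $x$ runs over the $\Gamma$-orbits of $m$-primitive pairs in $L^2$ with $Q(x)=Q$. The group $\Gamma(I)$ is normal in $\Gamma$ and acts freely on $\HH^n$. Hence the number of $\Gamma(I)$-orbits of such pairs is exactly
\begin{equation}\label{eq:orbits}
[\Gamma:\Gamma(I)]\,r_m(Q).
\end{equation}

\begin{prop}\label{prop:mass}
There is a constant $\kappa>0$, depending only on $F$ and $q$, such that for all admissible $Q\in\Sym_2(\OO)$,
\[
r_m(Q)=\kappa\,|\Nm\det Q|^{(n-2)/2}\prod_\p\mu_\p(Q).
\]
\end{prop}

\begin{proof}
Let $\A$ be the ad\`ele ring of $F$, and put $F_\infty=F\otimes_\Q\R$ and $G_\infty=G(F_\infty)$. Let $Y\subset V^2$ be the variety of pairs with Gram matrix $Q$. It carries the $G$-invariant top-degree form $dx/dQ$, for which $Y(F_\p)\cap\XX_\p$ has volume $\mu_\p(Q)$. The space $V$ represents $Q$ at the finite places because $\dim V\ge5$, and at the real places because $Q$ is admissible. So $Y(F)\ne\emptyset$ by the Hasse--Minkowski theorem.

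The stabilizer of $x\in Y(F)$ is $H=\Spin(W)$, where $W=\Pi(x)^\perp$ is totally positive definite of dimension $n-1\ge3$. By Witt's theorem, $\SO(V)$ is transitive on the points of $Y$ over $F$ and over each completion. We next describe the orbits of $G$.

At a finite place, the spinor norm of $\SO(W_\p)$ is surjective \cite[91:6]{OM}, so $G(F_\p)$ is transitive on $Y(F_\p)$. The group $G_\infty$ has two orbits on $Y(F_\infty)$. They are distinguished by time orientation at $\sigma=1$, and $x\mapsto-x$ exchanges them. Over $F$, the spinor norms of $\SO(V)$ are the elements positive at all $\sigma\ne1$, while those of $\SO(W)$ are the totally positive elements \cite[101:8]{OM}. Thus $G(F)$ has two orbits on $Y(F)$, one in each $G_\infty$-orbit.

The groups $G$ and $H$ have Tamagawa number $1$ \cite{We}. Let $\Phi\in C_c(Y(F_\infty))$, and let $\mathbf 1_\XX$ be the characteristic function of $\prod\XX_\p$. Unfolding each of the two rational orbits gives
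\begin{equation}\label{eq:mean}
\int_{G(F)\bs G(\A)}\sum_{x\in Y(F)}(\Phi\otimes\mathbf 1_\XX)(g^{-1}x)\,dg
=D_F^{-\dim Y/2}\int_{Y(F_\infty)}\Phi\ \cdot\ \prod_\p\mu_\p(Q).
\end{equation}
By strong approximation, $G(\A)=G(F)\,G_\infty\prod K_\p$. So the left side of \eqref{eq:mean} equals
\begin{equation}\label{eq:unfold}
\sum_x|\Gamma_x|^{-1}\int_{G_\infty}\Phi(g^{-1}x)\,dg.
\end{equation}
Here $x$ runs over the orbits in the definition of $r_m(Q)$, and $\Gamma\bs G_\infty$ has volume $1$.

It remains to choose $\Phi$. Let $Q_1\in\Sym_2(F_\infty)$ be $\diag(1,-1)$ at $\sigma=1$ and the identity at the other places. Let $Y_1$ be the space of pairs over $F_\infty$ with Gram matrix $Q_1$, and fix an even nonzero function $\Phi_1\ge0$ in $C_c(Y_1)$. Write $Q={}^thQ_1h$ with $h\in\GL_2(F_\infty)$. Then $x\mapsto xh$ is a $G_\infty$-equivariant bijection $Y_1\to Y(F_\infty)$. It multiplies volumes by
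\[
\prod_\sigma|\det h_\sigma|^{(n+1)-3}=|\Nm\det Q|^{(n-2)/2}.
\]
Define $\Phi(xh)=\Phi_1(x)$. The group $G_\infty\times\{\pm1\}$ acts transitively on $Y_1$ with compact stabilizers. Hence the integral in \eqref{eq:unfold} is a positive constant, independent of $x$ and $Q$. The proposition now follows from \eqref{eq:mean}.
\end{proof}

\subsection{Gram matrices}
For the upper bound we need each plane to contain a pair with small Gram matrix.

\begin{lem}\label{lem:reduce}
There is an integer $m$, depending only on $F$, with the following property. Let $\Pi\subset V$ be a plane such that $\Pi_\R$ has signature $(1,1)$. Then $\Pi$ is spanned by an $m$-primitive pair in $L^2$ whose Gram matrix $Q$ satisfies, for every $\sigma$,
\[
|A^\sigma|,\ |B^\sigma|,\ |\det Q^\sigma|^{1/2}\ \ll\ |\Nm\det Q|^{1/(2d)}.
\]
\end{lem}

\begin{proof}
We put a Euclidean norm on $\Pi\otimes_\Q\R$ as an orthogonal sum over the embeddings. For $\sigma\ne1$ we use $q^\sigma$. For $\sigma=1$ we choose coordinates in which $q=y_1^2-y_2^2$ and use $y_1^2+y_2^2$. Let $D$ be the covolume of $\Pi\cap L$, which is a lattice of rank $2d$ over $\mathbf Z$.

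Let $u$ be a shortest nonzero vector of this lattice, and let $v$ be a shortest lattice vector outside $Fu$. Put $R=\|u\|\,\|v\|$ and $Q=Q(u,v)$. Then $|A^\sigma|$, $|B^\sigma|$ and $|\det Q^\sigma|^{1/2}$ are at most $R$. All successive minima of the lattice are at least $\|u\|$, and the last $d$ are at least $\|v\|$. So $R^d\ll D$ by Minkowski's second theorem. On the other hand, $\OO u+\OO v$ has covolume
\[
\Nm\cc(u,v)\cdot D=D_F|\Nm\det Q|^{1/2}\le D_FR^d.
\]
Hence $\Nm\cc(u,v)\ll1$ and $R^d\ll|\Nm\det Q|^{1/2}$, with constants depending only on $F$. An ideal contains its norm, so the lemma follows.
\end{proof}

For the lower bound we need many Gram matrices of determinant $1-s^2$. We identify the solutions $(s,Q)$ of \eqref{eq:quadric} with the points of $\SL_2$ by
\begin{equation}\label{eq:sl2}
(s,Q)\longleftrightarrow\begin{pmatrix}s+B&-A\\C&s-B\end{pmatrix}.
\end{equation}
The conditions $1-\eta<s<1$ and $A>0$ define an open subset of $\SL_2(\R)$ on which $Q$ is positive definite. It contains the rotations through small positive angles. Fix a compact subset $\Omega$ of it with nonempty interior. Also fix a positive integer $J$ divisible by $2c_0\cdots c_n$.

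\begin{lem}\label{lem:gram}
Take $m=J^2$. For large $T$, there is a set $\mathcal G(T)$ of $\gg T^2$ solutions $(s,Q)\in\OO\times\Sym_2(\OO)$ of $\det Q=1-s^2$ such that
\begin{enumerate}
\item $s,A\in[T,2T]$ and $|B|,|C|\le2T$;
\item $(s^\sigma,Q^\sigma)\in\Omega$ for all $\sigma\ne1$;
\item $\mu_\p(Q)\gg1$ for all $\p\in\Sigma_m$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with (3). The set $\Sigma_m$ consists of the primes dividing $J$. The pair $(Je_1,Je_2)$ is $m$-primitive, with Gram matrix $Q_0=J^2\diag(c_1,c_2)$. For $\p\mid J$ we have $\det Q_0\in4\p$, so $1-\det Q_0=s_\p^2$ for some $s_\p\in\OO_\p$. Let $g_\p\in\SL_2(\OO_\p)$ correspond to $(s_\p,Q_0)$ under \eqref{eq:sl2}.

Fix a large integer $j$, and let $\Delta\subset\SL_2(\OO)$ be the principal congruence subgroup of level $J^j$. Choose $g_0\in\SL_2(\OO)$ with $g_0\equiv g_\p\bmod J^j\OO_\p$ for all $\p\mid J$. Since $J$ is even, every element of $g_0\Delta$ corresponds to an integral solution $(s,Q)$. For $\p\mid J$ the matrix $Q$ is $\p$-adically close to $Q_0$, so $\mu_\p(Q)=\mu_\p(Q_0)>0$. This gives (3).

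Next we treat (1) and (2). The group $\Delta$ is an irreducible lattice in $\mathcal S=\SL_2(\R)^d$. Put $a_T=(\diag(T,T^{-1}),1,\dots,1)\in\mathcal S$. Choose $h,h'\in\mathcal S$ such that $h_\sigma h'_\sigma$ is interior to $\Omega$ for $\sigma\ne1$, and
\[
h_1\begin{pmatrix}1&0\\0&0\end{pmatrix}h'_1=\frac32\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
Fix a small enough neighborhood $\mathcal U$ of the identity in $\mathcal S$. Then for large $T$, every element of $h\,\mathcal Ua_T\mathcal U^{-1}h'$ satisfies (1) and (2). We let $\mathcal G(T)$ be the intersection of this set with $g_0\Delta$.

To count it, let $\phi_1$ and $\phi_2$ be the characteristic functions of $g_0^{-1}h\,\mathcal U$ and $h'^{-1}\mathcal U$, and consider
\begin{equation}\label{eq:mixing}
\sum_{g\in\Delta}\int_{\mathcal S}\phi_1(y)\,\phi_2(g^{-1}ya_T)\,dy.
\end{equation}
This is the matrix coefficient at $a_T$ of the periodizations of $\phi_1$ and $\phi_2$ in $L^2(\Delta\bs\mathcal S)$. Since $\Delta$ is irreducible, the first factor of $\mathcal S$ fixes only the constant functions. By the Howe--Moore theorem on the decay of matrix coefficients \cite{HM}, \eqref{eq:mixing} tends to a positive limit as $T\to\infty$.

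If the term indexed by $g$ is nonzero, then $g_0g\in\mathcal G(T)$. If its integrand is nonzero at $y$ and $y'$, then both $z=y^{-1}y'$ and $a_T^{-1}za_T$ lie in $\mathcal U^{-1}\mathcal U$. This forces the lower left entry of the first component of $z$ to be $O(T^{-2})$. So each term is $O(T^{-2})$, and $\gg T^2$ terms must be nonzero.
\end{proof}

\section{Main results}\label{sec:main}

By \eqref{eq:index}, we have $[\Gamma:\Gamma(I)](\Nm I)^{n-1}\asymp\vol(M_I)^{\alpha_n}$. So the two theorems of this section imply Theorem \ref{thm:main}.

\subsection{The lower bound}

\begin{thm}\label{thm:lower}
For every large $T$ there are $\gg T^{1-\eps}$ ideals $I$ with $\Nm I\asymp T$ such that
\[
\Kiss(M_I)\gg[\Gamma:\Gamma(I)]\,\frac{T^{n-1}}{(\log T)^2}.
\]
\end{thm}

\begin{proof}
Take $m$ and $\mathcal G(T)$ as in Lemma \ref{lem:gram}. For $s\in\OO$, let $\mathcal G_s$ be the set of $Q$ with $(s,Q)\in\mathcal G(T)$. Each such $Q$ is admissible, and $|\Nm\det Q|\asymp T^2$.

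We first choose the levels. By \eqref{eq:box}, $\mathcal G_s$ is nonempty for only $O(T)$ values of $s$. So there is a constant $\kappa'>0$ such that the $s$ with $|\mathcal G_s|\ge\kappa'T$ account for at least half of $\mathcal G(T)$. For a given $s$ there are $O(T)$ choices of $B$. Then $A$ divides $AC=1-s^2+B^2\ne0$, so $|\mathcal G_s|\ll T^{1+\eps}$ by the divisor bound. Hence $|\mathcal G_s|\ge\kappa'T$ for $\gg T^{1-\eps}$ values of $s$. For each of them, $I=2s\OO$ has norm $\asymp T$. By \eqref{eq:box} again, each ideal arises from $O(1)$ values of $s$.

Fix one such $s$, and let $I=2s\OO$. Let $\mathcal P$ be the set of $m$-primitive pairs $x\in L^2$ with $Q(x)\in\mathcal G_s$. Proposition \ref{prop:mass}, Corollary \ref{cor:product} and Lemma \ref{lem:gram}(3) give $r_m(Q)\gg T^{n-2}/\log T$ for $Q\in\mathcal G_s$. So \eqref{eq:orbits} yields
\begin{equation}\label{eq:manypairs}
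|\Gamma(I)\bs\mathcal P|\gg[\Gamma:\Gamma(I)]\,\frac{T^{n-1}}{\log T}.
\end{equation}
By Proposition \ref{prop:systoles}, each of these orbits determines a systole of $M_I$, of length $\ell\ll\log T$. It suffices to show that each systole comes from $O(\log T)$ orbits.

For $x=(u,v)\in\mathcal P$ we have $q(u)=A>0$. Let $z(x)$ be the point of the axis of $x$ orthogonal to $u$. The map $z$ is $\Gamma$-equivariant. In the basis $u/\sqrt A,\ z(x)$ of $\Pi(x)_\R$, the vectors $u$ and $v$ are the columns of
\begin{equation}\label{eq:frame}
\begin{pmatrix}\sqrt A&B/\sqrt A\\0&\pm\sqrt{(s^2-1)/A}\end{pmatrix}.
\end{equation}
By Lemma \ref{lem:gram}(1), this matrix is $\sqrt T$ times an element of a fixed compact subset of $\GL_2(\R)$.

Suppose $x,x'\in\mathcal P$ span the same plane, and that $z(x)$ and $z(x')$ are at distance at most $1$. Write $x'=xh$ with $h\in\GL_2(F)$. The two bases used in \eqref{eq:frame} differ by a bounded matrix, so $h$ is bounded at $\sigma=1$. It is bounded at each $\sigma\ne1$ too, because $Q(x)^\sigma$ and $Q(x')^\sigma$ lie in a fixed compact set of positive definite matrices. Finally, $mh$ is integral because $x$ is $m$-primitive. So for a given $x$ there are $O(1)$ possibilities for $x'$.

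Now fix a systole, a lift of it to $\HH^n$, and a segment of length $\ell$ on that lift. Every orbit giving this systole contains a pair $x$ whose axis is the chosen lift and for which $z(x)$ lies on the chosen segment. Covering the segment by intervals of length $1$ shows that there are $O(\log T)$ such pairs. Together with \eqref{eq:manypairs}, this proves the theorem.
\end{proof}

\subsection{The upper bound}

\begin{thm}\label{thm:upper}
Suppose $\Nm I$ is large enough. Then every systole of $M_I$ has rank $1$ or $2$. Moreover,
\begin{enumerate}
\item the number of systoles of rank $1$ is $\ll[\Gamma:\Gamma(I)]\,(\Nm I)^{n-1+\eps}$;
\item the number of systoles of rank $2$ is $\ll[\Gamma:\Gamma(I)]\,(\Nm I)^{2+\eps}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $N=\Nm I$, and let $\gamma\in\Gamma(I)$ represent a systole. Lemma \ref{lem:sys} gives $\cosh(\ell(\gamma)/2)\ll N^2$. So for large $N$, Lemma \ref{lem:rank} shows that $\gamma$ has rank at most $2$. The number $2(\gamma_0-1)$ lies in $I^2$. It is $O(N^2)$ by \eqref{eq:cosh}, and its other conjugates are bounded. By \eqref{eq:box}, $\gamma_0$ takes only $O(1)$ values. We fix one of them.

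(1) Suppose $\gamma=\gamma_0+\gamma_2$ has rank $1$. Then $\gamma_2$ spans $\bigwedge^2\Pi$ for a plane $\Pi\subset V$, and $\gamma_2^2=\gamma_0^2-1\ne0$. Let $x=(u,v)$ be an $m$-primitive pair spanning $\Pi$ as in Lemma \ref{lem:reduce}. Its Gram matrix $Q$ is admissible, and the systole is determined by the $\Gamma(I)$-orbit of $x$.

Write $\gamma_2=\lambda\,u\wedge v$. The coordinates of $\gamma_2$ lie in $I$, so $\lambda\cc(x)\subset I$ and hence $m\lambda\in I$. Also
\[
m^2(1-\gamma_0^2)=(m\lambda)^2\det Q.
\]
The left side has norm $O(N^4)$. Therefore $|\Nm\det Q|\ll N^2$, and $\det Q$ divides $m^2(1-\gamma_0^2)$. By Lemma \ref{lem:reduce}, all conjugates of $A$ and $B$ are $O(N^{1/d})$, and all conjugates of $\det Q$ are $O(N^{2/d})$.

The divisor bound leaves $O(N^\eps)$ choices for $\det Q$, and \eqref{eq:box} leaves $O(N)$ choices for $B$. Then $A$ divides $AC=\det Q+B^2\ne0$, so there are $O(N^\eps)$ choices for $A$ and $C$. Thus there are $O(N^{1+2\eps})$ possible matrices $Q$. For each of them, $r_m(Q)\ll N^{n-2}\log N$ by Proposition \ref{prop:mass}, Corollary \ref{cor:product} and the boundedness of $\mu_\p$ for $\p\in\Sigma_m$. Part (1) now follows from \eqref{eq:orbits}.

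(2) Fix a compact set $\mathcal D\subset\HH^n$ with $\Gamma\mathcal D=\HH^n$. Since $\Gamma(I)$ is normal in $\Gamma$, it suffices to show that there are $O(N^{2+\eps})$ elements $\gamma$ as above which have rank $2$ and whose axis meets $\mathcal D$. For such $\gamma$ we may take $f_0\in\mathcal D$ in \eqref{eq:normal}. The basis $(f_i)$ then lies in a fixed compact set, so
\begin{equation}\label{eq:size}
\gamma(S)\ll N^2,\qquad\gamma(S)^\sigma\ll1\quad(\sigma\ne1)
\end{equation}
for all $S$.

By Lemma \ref{lem:rank}, the coordinates of $\gamma_4$ lie in $I^2$. So \eqref{eq:size} and \eqref{eq:box} leave $O(1)$ choices for $\gamma_4$. The element $\gamma_4$ spans $\bigwedge^4U$ for a nondegenerate $4$-dimensional subspace $U\subset V$, and $\gamma\in C^+(U)$. The coordinates of $\gamma_4$ are Pl\"ucker coordinates of $U$. Hence the height of $U$ is at most
\[
\Nm(I^2)^{-1}\prod_\sigma\max_{|S|=4}|\gamma(S)^\sigma|\ll1.
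\]
By Northcott's theorem, $U$ belongs to a finite set independent of $I$. We may therefore fix $U$ and $\gamma_4$, and allow constants to depend on $U$. It remains to count the possible $\gamma_2$.

Choose an orthogonal basis $u_1,\dots,u_4\in L$ of $U$, and put $\omega=u_1u_2u_3u_4$. The center of $C^+(U)$ is $E=F+F\omega$, and it contains $\gamma_0+\gamma_4$. The scalar $\omega^2$ is negative at $\sigma=1$ and positive at the other embeddings. So $E$ is a field, and it has real places above each $\sigma\ne1$. The elements
\[
i_1=u_1u_2,\qquad i_2=u_1u_3,\qquad i_3=u_2u_3
\]
anticommute and form a basis of $\bigwedge^2U$ over $E$. Their squares $\theta_1,\theta_2,\theta_3$ lie in $\OO$ and are negative at each $\sigma\ne1$. Write $\gamma_2=y_1i_1+y_2i_2+y_3i_3$ with $y_j\in E$. Since $\gamma^*=\gamma_0+\gamma_4-\gamma_2$, the relation $\gamma\gamma^*=1$ becomes
\begin{equation}\label{eq:ternary}
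\theta_1y_1^2+\theta_2y_2^2+\theta_3y_3^2=(\gamma_0+\gamma_4)^2-1.
\end{equation}

The two coordinates of $y_j$ in the basis $1,\omega$ are fixed $F$-linear forms in the coordinates of $\gamma_2$. So they lie in $t^{-1}I$ for a fixed integer $t\ge1$, and they satisfy the bounds in \eqref{eq:size}. By \eqref{eq:box}, each of them takes $O(N)$ values. Thus there are $O(N^2)$ choices for $y_3$.

Given $y_3$, equation \eqref{eq:ternary} determines $\xi=\theta_1y_1^2+\theta_2y_2^2$. The number $-\theta_1\theta_2$ is negative at the real places of $E$, so $E'=E(\sqrt{-\theta_1\theta_2})$ is a quadratic field extension of $E$. The algebraic integer
\[
t\big(\theta_1y_1+y_2\sqrt{-\theta_1\theta_2}\big)\in E'
\]
determines $y_1$ and $y_2$. Its norm to $E$ is $t^2\theta_1\xi$, and all its conjugates are $O(N^2)$. If $\xi=0$ it vanishes. Otherwise the divisor bound in $E'$ leaves $O(N^\eps)$ possibilities for it. Hence there are $O(N^{2+\eps})$ choices for $\gamma_2$, which proves (2).
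\end{proof}

\end{document}
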